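\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theo}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wt}{\operatorname{wt}}

\title{The largest Conway coefficients of a link with $n$ crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $n$ and $k$, we determine the largest absolute value of the coefficient of $z^k$ in the Conway polynomial of a link with at most $n$ crossings. It is attained by the torus link $T(2,n-1)$ when $n-k$ is even and by $T(2,n)$ when $n-k$ is odd. This settles the even case left open by Polyak and Viro for the Casson invariant, and answers a question of Stoimenow.
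\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Context}

The Conway polynomial $\nabla(L)=\sum_k\nabla_k(L)z^k$ of an oriented link is the normalization of the Alexander polynomial given by
\[
\nabla(L_+)-\nabla(L_-)=z\nabla(L_0)\qquad\text{and}\qquad\nabla(\text{unknot})=1 .
\]
Its coefficient $\nabla_k$ is a Vassiliev invariant of degree $k$. Lin--Wang \cite{LW} conjectured, and Bar-Natan \cite{BN} proved, that such an invariant is $O(n^k)$ on knots with $n$ crossings. It is then natural to ask for its exact maximum.

For knots, $\nabla_2$ is the Casson invariant. Polyak--Viro \cite{PV} proved that $|\nabla_2|\le\lfloor n^2/8\rfloor$. When $n$ is odd, the torus knot $T(2,n)$ attains this bound. When $n$ is even, they noticed that the bound is not optimal, and they left its improvement open \cite[Section 1.2]{PV}.

In Ohtsuki's problem list \cite[Section 1]{Oht}, Stoimenow asked whether $|\nabla_k|\le n^k/(2^kk!)$ holds for all links and all $k$. More precisely, he asked whether the torus links on two strands attain the maximal values of $\nabla_k$.

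Crossing number estimates for the higher coefficients of knots were obtained from Gauss diagram formulas by Komendarczyk--Michaelides \cite{KM} and by Ito \cite{Ito}, who also treats positive diagrams. Sharp estimates involving the degree of $\nabla$ are known for special families: see Van Buskirk \cite{VB} for positive braid knots and Koseleff--Pecker \cite{KP} for two-bridge links.

\subsection*{Main result}

We compute the maximum for all $n$ and $k$. Here $T(2,n)$ is the closure of the braid $\sigma_1^n$.

\begin{theo}[Theorems \ref{thm:main} and \ref{thm:equality}]
Let $n\ge1$ and $k\ge0$. If an oriented link $L$ has a diagram with at most $n$ crossings, then
\[
|\nabla_k(L)|\le\binom{\lfloor (n+k-1)/2\rfloor}{k}.
\]
The bound is attained by $T(2,n-1)$ if $n-k$ is even, and by $T(2,n)$ if $n-k$ is odd. If $n-k$ is odd and $2\le k<n$, it is attained only by $T(2,n)$ and its mirror image.
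\end{theo}

Thus, when $n-k$ is even, allowing an $n$th crossing does not increase the maximum. For knots with at most $n$ crossings and $n$ even, the optimal form of the Polyak--Viro inequality is $|\nabla_2|\le n(n-2)/8$.

\subsection*{Details of the proof}

A base point on a diagram gives two state sums for $\nabla$, due to Jaeger \cite{Jae} and Chmutov--Khoury--Rossi \cite{CKR}. As Polyak and Viro do in degree two, we count the states of the two sums together. We do this by identifying states with rays in a maximal isotropic subspace of $\RR^{n}\times\RR^n$.

This count does not see planarity. When $n-k$ is even it is too weak, and for $k=2$ it only gives back $n^2/8$ (Example~\ref{exa:virtual}). The main task is therefore to gain one crossing from planarity. We do so in two ways.

If the diagram has crossings of both signs, we remove two neighboring crossings of opposite signs. We then express $\nabla$ through the skein coefficients of the remaining tangle. One term of this expression cancels, and as a result the two crossings cost no more than one. If all crossings have the same sign, Whitney's formula for the rotation number shows that the relevant branches of the skein tree all have the same length. A good choice of base point makes this length small enough.

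\begin{itemize}
\item Section~\ref{sec:states} fixes notation and recalls the state sums.
\item Section~\ref{sec:count} bounds the number of states.
\item Section~\ref{sec:tangles} deduces estimates for tangles with three strands.
\item Section~\ref{sec:bound} proves the theorem.
\item Section~\ref{sec:examples} gives examples and lists what remains open.
\item Appendix~\ref{sec:appendix} proves the statement of linear algebra used in Section~\ref{sec:count}.
\end{itemize}

\section{Combinatorics of based diagrams}\label{sec:states}

\subsection{Fibonacci and Lucas polynomials}

\begin{notation}
For $P\in\RR[z]$, we denote by $|P|$ the polynomial obtained by taking the absolute value of every coefficient. We write $P\ll Q$ if $Q-|P|$ has non-negative coefficients. For $n\ge1$ and $k\ge0$, we set
\[
M(n,k):=\binom{\lfloor (n+k-1)/2\rfloor}{k}.
\]
\end{notation}

\begin{dfn}
The \emph{Fibonacci polynomials} $\Phi_n$ and the \emph{Lucas polynomials} $\Lambda_n$ are the solutions of $X_{n+1}=zX_n+X_{n-1}$ with $\Phi_0=0$, $\Phi_1=1$ and $\Lambda_0=2$, $\Lambda_1=z$.
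\end{dfn}

The coefficient of $z^k$ in $\Phi_{n+1}$, and also in $\Lambda_n$, is positive if $0\le k\le n$ and $k\equiv n \pmod 2$, and is zero otherwise. The skein relation gives $\nabla(T(2,n))=\Phi_n$. With $z=q-q^{-1}$, the following identities are checked by induction:
\begin{gather}
\Lambda_n=q^n+(-1)^nq^{-n},\qquad (q+q^{-1})\Phi_n=q^n-(-1)^nq^{-n},\label{eq:binet}\\
2\Phi_{n+1}=\Lambda_n+z\Phi_n,\label{eq:step}\\
\Phi_n+\Phi_{n-1}=\sum_{k\ge0}M(n,k)z^k.\label{eq:M}
\end{gather}

\subsection{Long diagrams}

\begin{dfn}
A \emph{long diagram} is a finite directed graph with one univalent source, one univalent sink, and some $4$-valent vertices called \emph{crossings}. Each crossing has two incoming and two outgoing half-edges. In each of these two pairs, one half-edge is marked \emph{over} and the other \emph{under}. Circles without vertices are allowed. No planarity is required.
\end{dfn}

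\begin{dfn}
A \emph{state} is a set $S$ of crossings. It defines a walk starting at the source. At a crossing outside $S$, the walk leaves by the half-edge which has the same mark as the one by which it arrived. At a crossing of $S$, it leaves by the other one.

The state is \emph{connected} if this walk covers the whole diagram. A connected state $S$ is an \emph{under-state} if the walk first reaches every crossing of $S$ by its under half-edge. It is an \emph{over-state} if the walk first reaches every crossing of $S$ by its over half-edge.
\end{dfn}

If the empty state is connected, it is both an under-state and an over-state.

\subsection{The two state sums}

A link diagram $D$ cut at a base point is a long diagram. The walk of a state $S$ follows the diagram $D_S$ obtained by smoothing the crossings of $S$ according to the orientation. We denote by $\epsilon_i$ the sign of the crossing $i$, and we set $\wt(S):=z^{|S|}\prod_{i\in S}\epsilon_i$.

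\begin{prop}[\cite{Jae,CKR}]\label{prop:statesum}
For every link diagram $D$ with a base point,
\[
\nabla(D)=\sum_{S\text{ under-state}}\wt(S)=\sum_{S\text{ over-state}}\wt(S).
\]
\end{prop}

We recall the argument, since it will be used again for tangles.

\begin{proof}
Walk from the base point. Whenever a crossing $i$ is reached for the first time, and this happens along its under-strand, apply the relation
\[
D=(D\text{ switched at }i)+\epsilon_i z\,(D\text{ smoothed at }i),
\]
and continue the walk in both diagrams. In each terminal diagram, the based component is descending and lies above all the others. So the diagram is either an unknot or split, and $\nabla$ vanishes on split links. The unknots correspond to the under-states. Exchanging over and under gives the second formula.
\end{proof}

\section{Counting states}\label{sec:count}

\subsection{Isotropic subspaces}

Let $E$ be a set with $n\ge1$ elements. We endow $\RR^E\times\RR^E$ with the non-degenerate quadratic form $(x,y)\mapsto x\cdot y$. A subspace is \emph{isotropic} if this form vanishes on it. It then has dimension at most $n$, and it is \emph{maximal isotropic} if its dimension is $n$. For $S\subseteq E$, we set
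\[
C_S:=\{(x,y)\mid y_i=0\text{ for }i\in S\text{ and }x_i=0\text{ for }i\notin S\}.
\]

\begin{dfn}
Let $V$ be a maximal isotropic subspace. A ray $r=\RR_{>0}\,(x,y)$ is a \emph{simple ray of $V$ with support $S$} if:
\begin{itemize}
\item the space $V\cap C_S$ is the line spanned by $(x,y)$,
\item $x_i>0$ for $i\in S$, and $y_i\neq0$ for $i\notin S$.
\end{itemize}
We then write $S=S(r)$.
\end{dfn}

The next proposition is proved in Appendix~\ref{sec:appendix}.

\begin{prop}\label{prop:rays}
For every maximal isotropic subspace $V$,
\[
\sum_{r\text{ simple ray of }V}z^{|S(r)|}\ll 2\Phi_n+\Lambda_n .
\]
\end{prop}

\subsection{The subspace of a long diagram}

\begin{prop}\label{prop:count}
For every long diagram with $n\ge0$ crossings,
\[
\sum_{S\text{ under-state}}z^{|S|}+\sum_{S\text{ over-state}}z^{|S|}\ll 2\Phi_n+\Lambda_n .
\]
\end{prop}

\begin{proof}
We may assume that $n\ge1$ and that a connected state exists. There are then no circles without vertices, and there are $N=2n+1$ edges. Let $E$ be the set of crossings.

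Take a real variable $h_e$ for each edge $e$, and one more variable $\lambda$. Give the value $h_e-\lambda$ to the tail of $e$ and the value $h_e+\lambda$ to its head. Let $u$ and $v$ be the values at the source and at the sink. At a crossing $i$, let $\alpha_i,\beta_i$ be the values of the incoming over and under half-edges. Let $\alpha'_i,\beta'_i$ be those of the outgoing over and under half-edges.

Let $W$ be the space of solutions of
\[
\alpha_i+\beta_i=\alpha'_i+\beta'_i\quad(i\in E),\qquad \sum_eh_e=0,\qquad u+v=0 .
\]
There are $2n+2$ variables and $n+2$ equations, so $\dim W\ge n$. Define $f\colon W\to\RR^E\times\RR^E$ by
\[
x_i=(\alpha'_i-\beta'_i)-(\alpha_i-\beta_i),\qquad y_i=(\alpha'_i-\beta'_i)+(\alpha_i-\beta_i).
\]
On $W$ we have $x_iy_i=2(\alpha_i'^2+\beta_i'^2-\alpha_i^2-\beta_i^2)$. Summing over the crossings gives
\[
\tfrac12\,x\cdot y=\Big(\sum_e(h_e-\lambda)^2-u^2\Big)-\Big(\sum_e(h_e+\lambda)^2-v^2\Big)
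=-4\lambda\sum_eh_e+v^2-u^2=0 .
\]
Hence $V:=f(W)$ is isotropic.

On $W$, the equation $x_i=0$ means that $(\alpha'_i,\beta'_i)=(\alpha_i,\beta_i)$. The equation $y_i=0$ means that $(\alpha'_i,\beta'_i)=(\beta_i,\alpha_i)$. Let $S$ be a connected state. For an element of $f^{-1}(C_S)$, the value is unchanged when the walk of $S$ passes a crossing, and it increases by $2\lambda$ along each edge. The last two equations defining $W$ then both reduce to $u=-N\lambda$. So $f^{-1}(C_S)$ is a line parametrized by $\lambda$. On this line,
\[
x_i=2(\beta_i-\alpha_i)\quad\text{for }i\in S,\qquad y_i=2(\alpha_i-\beta_i)\quad\text{for }i\notin S.
\]
These numbers are non-zero when $\lambda\ne0$, because the walk reaches the two incoming half-edges of $i$ at different times.

The kernel of $f$ is contained in this line, so it is zero. Therefore $V$ is maximal isotropic, and $V\cap C_S$ is a line for every connected state $S$.

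If $S$ is an under-state and $\lambda<0$, then $\beta_i>\alpha_i$ for all $i\in S$. This gives a simple ray with support $S$. If $S$ is an over-state, the same holds with $\lambda>0$. All these rays are distinct, and Proposition~\ref{prop:rays} applies.
\end{proof}

\section{Tangles with three strands}\label{sec:tangles}

Fix a disc in $S^2$ with six points on its boundary, in any cyclic order. Three are \emph{entries} $s_0,s_1,s_2$ and three are \emph{exits} $t_0,t_1,t_2$. A \emph{tangle} is an oriented tangle diagram in this disc with these entries and exits. It may have closed components.

The strand starting at $s_j$ is called strand $j$. The tangle has \emph{type} $\pi\in\mathfrak S_3$ if strand $j$ ends at $t_{\pi(j)}$ for all $j$. Permutations are composed as maps, and $\rho$ is the cycle $0\mapsto1\mapsto2\mapsto0$.

We identify two $\ZZ[z]$-linear combinations of tangles if they give the same Conway polynomial for every way of filling the complementary disc.

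\subsection{Layered tangles}

An \emph{order} is a list $w=(w_1,w_2,w_3)$ of the indices $0,1,2$. Its reverse is $\overline w:=(w_3,w_2,w_1)$.

\begin{dfn}
The \emph{layered tangle} $T^w_\pi$ is the tangle of type $\pi$ made of three embedded arcs, any two of which cross at most once, with strand $w_1$ on top and strand $w_3$ at the bottom. We denote by $\kappa^w_\pi(i,j)$ the sign of the crossing of its strands $i$ and $j$, and we set $\kappa^w_\pi(i,j)=0$ if they do not cross.
\end{dfn}

Whether strands $i$ and $j$ cross depends only on $\pi$. If they do, the sign depends only on $\pi$ and on the relative position of $i$ and $j$ in $w$.

Let $R$ be a tangle, and let $S$ be a set of crossings such that the smoothed tangle $R_S$ has no closed component. The \emph{type} of $S$ is the type of $R_S$. Walk along the strands of $R_S$ in the order $w$. We call $S$ a \emph{$w$-under-state} if each crossing of $S$ is first reached along its under-strand. We define \emph{$w$-over-states} in the same way.

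The first assertion of the next lemma is standard in skein theory, see \cite{MT}.

\begin{lem}\label{lem:expansion}
For every tangle $R$ and every order $w$, there are unique polynomials $a^w_\pi\in\ZZ[z]$ such that $R=\sum_\pi a^w_\pi\,T^w_\pi$. Moreover,
\[
a^w_\pi=\sum_{\substack{S\ w\text{-under-state}\\ \text{of type }\pi}}\wt(S),
\qquad
a^{\overline w}_\pi=\sum_{\substack{S\ w\text{-over-state}\\ \text{of type }\pi}}\wt(S).
\]
\end{lem}

\begin{proof}
Run the algorithm of Proposition~\ref{prop:statesum} from $s_{w_1}$, then from $s_{w_2}$, then from $s_{w_3}$. In a terminal diagram, the three strands are descending and stacked in the order $w$, and they lie above all closed components. If there is a closed component, every closure is split and the diagram is zero. Otherwise the diagram is isotopic to some $T^w_\pi$. This gives an expansion whose coefficients are the first sums. Exchanging over and under gives an expansion in the $T^{\overline w}_\pi$ whose coefficients are the second sums.

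It remains to prove uniqueness. For $\sigma\in\mathfrak S_3$, fill the complementary disc with three arcs joining $t_j$ to $s_{\sigma(j)}$. At $z=0$, the Conway polynomial of the resulting closure of $T^w_\pi$ is $1$ if $\sigma\pi\in\{\rho,\rho^2\}$, and $0$ otherwise. Up to a permutation of the rows, this is the matrix of multiplication by $\rho+\rho^2$ in $\mathbb Q[\mathfrak S_3]$. It is invertible, since $(\rho+\rho^2)(\rho+\rho^2-1)=2$. So the six tangles $T^w_\pi$ are linearly independent over $\ZZ[z]$.
\end{proof}

\begin{dfn}
For $\{i,j,l\}=\{0,1,2\}$, the \emph{symmetrized coefficient} of $R$ with middle strand $j$ is
\[
b^{\,j}_\pi:=\tfrac12\big(a^{(i,j,l)}_\pi+a^{(l,j,i)}_\pi\big).
\]
\end{dfn}

\subsection{Changing the order}

In what follows, $\pi(ij)$ is the product of $\pi$ and the transposition $(ij)$.

\begin{lem}\label{lem:order}
Let $R$ be a tangle, $w$ an order and $\pi\in\mathfrak S_3$.
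\begin{enumerate}
\item If $w'$ is obtained from $w$ by exchanging two neighboring entries $i$ and $j$, then
\[
a^{w'}_\pi=a^w_\pi+z\,\kappa^w_{\pi(ij)}(i,j)\,a^w_{\pi(ij)} .
\]
\item If strands $i$ and $j$ cross in type $\sigma$, then $b^{\,i}_\sigma=b^{\,j}_\sigma$.
\item We have
\[
a^w_\pi=b^{\,w_2}_\pi-\frac z2\sum_{\{i,j\}}\kappa^w_{\pi(ij)}(i,j)\;b^{\,i}_{\pi(ij)},
\]
where the sum runs over the three pairs of indices.
\end{enumerate}
\end{lem}

\begin{proof}
The tangles $T^w_\sigma$ and $T^{w'}_\sigma$ differ at most by switching the crossing of strands $i$ and $j$. Smoothing this crossing replaces these strands by two disjoint arcs in a common layer. Hence
\[
T^w_\sigma=T^{w'}_\sigma+z\,\kappa^w_\sigma(i,j)\,T^{w'}_{\sigma(ij)} .
\]
Substituting this in $R=\sum_\sigma a^w_\sigma T^w_\sigma$ gives (1).

Suppose that strands $i$ and $j$ cross in type $\sigma$. Then they do not cross in type $\sigma(ij)$. If $l$ is the third index, (1) gives
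\begin{equation}\label{eq:insensitive}
a_\sigma^{(i,j,l)}=a_\sigma^{(j,i,l)}\qquad\text{and}\qquad a_\sigma^{(l,i,j)}=a_\sigma^{(l,j,i)} .
\end{equation}
Both $b^{\,i}_\sigma$ and $b^{\,j}_\sigma$ are the mean of these two polynomials. This proves (2).

There are two ways of going from $w$ to $\overline w$ by three exchanges of neighbors. Along each of them, every pair $\{i,j\}$ is exchanged exactly once. At that moment the third index comes first in one of the two sequences, and last in the other. Apply (1) along both sequences and take the mean. By \eqref{eq:insensitive}, we get
\[
a^{\overline w}_\pi-a^w_\pi=z\sum_{\{i,j\}}\kappa^w_{\pi(ij)}(i,j)\,b^{\,i}_{\pi(ij)} .
\]
Since $a^w_\pi+a^{\overline w}_\pi=2b^{\,w_2}_\pi$, this proves (3).
\end{proof}

\subsection{An estimate for pairs of coefficients}

\begin{prop}\label{prop:pairs}
Let $R$ be a tangle with $m$ crossings. Let $\{i,j,l\}=\{0,1,2\}$, and let $\gamma$ be the cycle $i\mapsto j\mapsto l\mapsto i$. For every $\pi\in\mathfrak S_3$,
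\[
|b^{\,j}_\pi|+|b^{\,l}_{\pi\gamma}|\ll\Phi_m+\tfrac12\Lambda_m .
\]
\end{prop}

\begin{proof}
Join $t_{\pi(i)}$ to $s_j$ and $t_{\pi(j)}$ to $s_l$ abstractly, without creating crossings. This gives a long diagram $G$ with $m$ crossings, source $s_i$ and sink $t_{\pi(l)}$.

A state of $R$ of type $\pi$ is a connected state of $G$, whose walk follows the strands in the order $(i,j,l)$. A state of type $\pi\gamma$ is also connected, and its walk follows the strands in the order $(i,l,j)$.

By Lemma~\ref{lem:expansion}, $2b^{\,j}_\pi$ is the total weight of the under-states of $G$ of type $\pi$ plus that of its over-states of type $\pi$. The same holds for $2b^{\,l}_{\pi\gamma}$ with the type $\pi\gamma$. The two types are different, so Proposition~\ref{prop:count} gives the result.
\end{proof}

\section{The sharp bound}\label{sec:bound}

\subsection{Diagrams with crossings of both signs}

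\begin{prop}\label{prop:mixed}
Let $D$ be a connected link diagram with $n$ crossings, not all of the same sign. Then
\[
\nabla(D)\ll\Big(1+\frac z2\Big)\Big(\Phi_{n-2}+\frac12\Lambda_{n-2}\Big)
=\Phi_{n-1}+\Phi_{n-2}+\frac z4\Lambda_{n-2}.
\]
\end{prop}

The equality in this statement is \eqref{eq:step}. The rest of the subsection proves the inequality.

Since $D$ is connected, some edge joins two crossings of opposite signs. A small disc around this edge meets $D$ in a diagram $A$ made of three arcs. Arc $0$ contains the edge. It crosses first arc $1$ and then arc $2$, and arcs $1$ and $2$ are disjoint.

Let arc $j$ run from $t_j$ to $s_j$. The part of $D$ in the complementary disc is then a tangle $R$ as in Section~\ref{sec:tangles}, with $n-2$ crossings. There are two cases. In each one we choose an order $w$ such that $A$ is obtained by stacking its arcs in this order.

\begin{itemize}
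\item \emph{Parallel case.} Arcs $1$ and $2$ cross arc $0$ in the same direction. The boundary points appear in the cyclic order $t_0,t_1,t_2,s_0,s_2,s_1$. As the signs are opposite, arc $0$ passes once over and once under. We take the appropriate $w\in\{(1,0,2),(2,0,1)\}$.
\item \emph{Antiparallel case.} Arcs $1$ and $2$ cross arc $0$ in opposite directions. The cyclic order is $t_0,t_1,s_2,s_0,t_2,s_1$. As the signs are opposite, arc $0$ passes twice over or twice under. We take $w=(0,2,1)$ or $w=(1,2,0)$ accordingly.
\end{itemize}

In both cases, $t_{w_1}$ and $t_{w_3}$ are neighbors on the boundary circle.

\begin{lem}\label{lem:closure}
The link $T^w_\pi\cup A$ is an unknot if $\pi\in\{\rho,\rho^2\}$, and it is split otherwise. In particular,
\[
\nabla(D)=a^w_\rho+a^w_{\rho^2}.
\]
\end{lem}

\begin{proof}
We realize the link in $S^2\times\RR$. Arc $j$ of $A$ and strand $j$ of $T^w_\pi$ together form an embedded curve, which we place in a level sphere. The three levels are ordered by $w$. The curves are joined by vertical segments at the points $t_j$ with $\pi(j)\neq j$.

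If $\pi$ is a $3$-cycle, a small perturbation gives a knot on which the height has only one maximum. Such a knot is trivial.

If $\pi$ fixes $w_1$ or $w_3$, the top or the bottom curve is a component, and a level sphere separates it from the rest.

In the remaining case, $\pi$ exchanges $w_1$ and $w_3$. The middle curve is a circle. The other component meets the middle level only at $t_{w_1}$ and $t_{w_3}$. These two points are neighbors on the boundary of the disc, so they lie on the same side of the middle curve. This curve therefore bounds a disc disjoint from the other component.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mixed}]
We apply Lemma~\ref{lem:order}\,(3) to $\rho$ and $\rho^2$. For this we need the pairs of strands $\{i,j\}$ which cross in type $\sigma$, when $\sigma$ is a transposition. They are read from the two cyclic orders:
\[
\begin{array}{c|c|c|l}
\sigma&\{i,j\}&\sigma(ij)&\text{occurs in}\\ \hline
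(01)&\{0,2\}&\rho^2&\text{both cases}\\
(02)&\{1,2\}&\rho^2&\text{both cases}\\
(12)&\{0,1\}&\rho^2&\text{the parallel case}\\
(12)&\{0,2\}&\rho&\text{the parallel case}\\
(12)&\{1,2\}&\mathrm{id}&\text{the parallel case}
\end{array}
\]
Together with Lemma~\ref{lem:closure}, this gives
\[
\nabla(D)=b^{\,w_2}_\rho+b^{\,w_2}_{\rho^2}
+\frac z2\Big(\pm b^{\,2}_{(01)}\pm b^{\,1}_{(02)}\Big)
-\frac z2\Big(\kappa^w_{(12)}(0,1)+\kappa^w_{(12)}(0,2)\Big)b^{\,0}_{(12)} .
\]

The last term vanishes. Indeed, $T^w_{(12)}\cup A$ has two components, one of which is the union of arc $0$ and strand $0$. The two crossings of $A$ have opposite signs, so twice the linking number is $\kappa^w_{(12)}(0,1)+\kappa^w_{(12)}(0,2)$. This is zero because the link is split.

We bound the other terms in pairs. Proposition~\ref{prop:pairs} with $\pi=(01)$ and $(i,j,l)=(0,2,1)$ gives
\[
|b^{\,2}_{(01)}|+|b^{\,1}_{(02)}|\ll\Phi_{n-2}+\tfrac12\Lambda_{n-2}.
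\]

By the table and Lemma~\ref{lem:order}\,(1), the coefficient $a_\rho^{w'}$ depends only on the relative position of $0$ and $2$ in the order $w'$. Hence $b^{\,l}_\rho$ does not depend on $l$. Proposition~\ref{prop:pairs} with $\pi=\gamma=\rho^2$ and $j=w_2$ now gives
\[
|b^{\,w_2}_{\rho^2}|+|b^{\,w_2}_{\rho}|\ll\Phi_{n-2}+\tfrac12\Lambda_{n-2}.
\]
The proposition follows from these two estimates.
\end{proof}

\subsection{Positive diagrams}

We use the following formula of Whitney \cite{Whi}. Consider a generic immersed oriented circle in the plane, with a base point adjacent to the unbounded region. Give each double point the sign of the frame formed by the tangent vectors of its second and first passages, in this order. Then the rotation number of the curve is the sum of these signs plus $\mu$. Here $\mu=1$ if the unbounded region lies on the right of the base point, and $\mu=-1$ otherwise.

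\begin{prop}\label{prop:positive}
If $D$ is a connected link diagram with $n\ge1$ crossings, all of them positive, then $0\le\nabla_k(D)\le M(n,k)$ for all $k$.
\end{prop}

\begin{proof}
For any base point, Proposition~\ref{prop:statesum} shows that $\nabla_k(D)$ is the number of under-states with $k$ elements. It is also the number of over-states with $k$ elements. We may assume that this number is not zero. Then $k<n$, because smoothing all crossings gives at least two Seifert circles.

Put the base point on an edge $e$, and let $S$ be a connected state. Suppose that $m_+$ crossings of $D_S$ are first reached along the over-strand, and $m_-$ along the under-strand. We claim that $\omega(e):=m_+-m_-$ does not depend on $S$.

To see this, place the point at infinity in the region on the right of $e$. All crossings are positive, so Whitney's formula says that $D_S$ has rotation number $1-(m_+-m_-)$. Oriented smoothing preserves the total rotation number of a diagram. This proves the claim.

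Moving the base point through a crossing of $D_S$ changes $\omega$ by $\pm2$. Since $k<n$, we can therefore choose $e$ with $\omega(e)\ne0$. Suppose that $\omega(e)>0$. Then all under-states with $k$ elements have the same value
\[
m:=m_-=\frac{n-k-\omega(e)}2\le\frac{n-k-1}2 .
\]

Follow the walk of such a state $S$. Each time a crossing is first reached along its under-strand, record whether it belongs to $S$. This gives a word of length $m+k$ with $k$ letters ``yes''. The word determines the walk, hence the state. Therefore
\begin{equation}\label{eq:words}
\nabla_k(D)\le\binom{m+k}{k}\le M(n,k).
\end{equation}
If $\omega(e)<0$, we argue in the same way with the over-states and $m:=m_+$.
\end{proof}

\subsection{Proof of the bound}

\begin{thm}\label{thm:main}
Let $n\ge1$ and $k\ge0$. If an oriented link $L$ has a diagram with at most $n$ crossings, then $|\nabla_k(L)|\le M(n,k)$. Equality holds for $T(2,n-1)$ if $n-k$ is even, and for $T(2,n)$ if $n-k$ is odd.
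\end{thm}

\begin{proof}
The second assertion is \eqref{eq:M}. The first is clear for a diagram which is disconnected or has no crossing. As $M(n,k)$ is non-decreasing in $n$, it is enough to consider a connected diagram $D$ with exactly $n$ crossings.

Taking the mirror image replaces $z$ by $-z$. So Proposition~\ref{prop:positive} covers the case where all crossings have the same sign.

Otherwise we use Proposition~\ref{prop:mixed}. By \eqref{eq:step},
\begin{equation}\label{eq:gap}
(\Phi_n+\Phi_{n-1})-\Big(\Phi_{n-1}+\Phi_{n-2}+\frac z4\Lambda_{n-2}\Big)
=\frac z4\Lambda_{n-2}+\frac{z^2}2\Phi_{n-2}.
\end{equation}
The right-hand side has non-negative coefficients, and we conclude with \eqref{eq:M}.
\end{proof}

\begin{cor}
Let $L$ be an oriented link having a diagram with $n\ge2$ crossings.
\begin{enumerate}
\item For all $k$, we have $|\nabla_k(L)|\le n^k/(2^kk!)$.
\item We have $\nabla_2(L)\ge-n(n-2)/8$. If $n$ is even, we also have $\nabla_2(L)\le n(n-2)/8$.
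\end{enumerate}
\end{cor}

\begin{proof}
If $M(n,k)\neq0$, then $k!\,M(n,k)$ is a product of $k$ positive integers whose mean is at most $n/2$. This gives (1).

If $n$ is even, $M(n,2)=n(n-2)/8$. If $n$ is odd and $\nabla_2(L)<0$, the diagram is connected and has crossings of both signs. Proposition~\ref{prop:mixed} then gives
\[
|\nabla_2(L)|\le\frac{(n-2)^2-1}8+\frac{n-2}4<\frac{n(n-2)}8 .\qedhere
\]
\end{proof}

\subsection{The case of equality}

\begin{thm}\label{thm:equality}
Suppose that $2\le k<n$ and that $n-k$ is odd. If $L$ has a diagram with at most $n$ crossings and $|\nabla_k(L)|=M(n,k)$, then $L$ is $T(2,n)$ or its mirror image.
\end{thm}

\begin{proof}
The diagram $D$ is connected. It has exactly $n$ crossings, since $M(n-1,k)<M(n,k)$. The coefficient of $z^k$ in \eqref{eq:gap} is positive, so all crossings have the same sign, and we may assume that they are positive.

We show by induction on $k$ that such a diagram has exactly two Seifert circles. It is then the closure of $\sigma_1^n$.

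Let $k\ge3$. Both inequalities in \eqref{eq:words} are equalities, so every word occurs. The first letter of every word refers to the same crossing $i$. Hence $\binom{m+k-1}{k-1}=M(n-1,k-1)$ of the states counted there contain $i$. Removing $i$ turns them into states of the same kind for the diagram obtained by smoothing $i$. This positive diagram therefore attains the bound for $(n-1,k-1)$. It has the same Seifert circles as $D$, and the induction applies.

Let $k=2$, so that $n$ is odd and $\nabla_2(D)=(n^2-1)/8$. The link has one or three components. For three components, $\nabla_2=\ell_{12}\ell_{13}+\ell_{12}\ell_{23}+\ell_{13}\ell_{23}$, where the $\ell_{ij}$ are the linking numbers \cite{Hos}. These are non-negative and their sum is at most $n/2$. We would get $\nabla_2\le n^2/12<(n^2-1)/8$. So $D$ is a knot diagram.

We now examine equality in the count of \cite{PV}. Divide the crossings into two classes, according to whether the knot first meets them on the over-strand or on the under-strand. Let $c$ and $n-c$ be the sizes of the classes. A pair of crossings is an under-state or an over-state exactly when the two crossings are interlaced in the Gauss word and belong to different classes. Hence
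\[
2\nabla_2(D)\le c(n-c)\le\frac{n^2-1}4 .
\]
Equality forces any two crossings of different classes to be interlaced.

This holds for every base point. When the base point travels around the knot, every crossing changes class, and they do so one at a time. So any two crossings are in different classes for some base point, and all pairs are interlaced. The Gauss word is thus $1\,2\cdots n\,1\,2\cdots n$.

Number the edges consecutively by $\ZZ/2n$. Along a Seifert circle, the edge $e$ is followed by the edge $e+n+1$. The number of Seifert circles is $\gcd(n+1,2n)=2$.
\end{proof}

\section{Examples and remaining questions}\label{sec:examples}

\begin{exa}\label{exa:virtual}
Let $n$ be even. Consider the long diagram with Gauss word $1\,2\cdots n\,1\,2\cdots n$ in which half of the crossings are first met on the under-strand. It has $n^2/4$ under-states and over-states with two elements. This is the coefficient of $z^2$ in $\Lambda_n$, and it exceeds $2M(n,2)=n(n-2)/4$. So the even case of Theorem~\ref{thm:main} cannot follow from a count of states valid for all long diagrams.
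\end{exa}

\begin{exa}
When $n-k$ is even, $T(2,n-1)$ need not be the only extremal link. The figure-eight knot has $\nabla=1-z^2$, and $M(4,2)=1$. The Borromean rings have $\nabla=\pm z^4$, and $M(6,4)=1$. Their standard diagrams have crossings of both signs, so Proposition~\ref{prop:mixed} is sharp in these degrees. Among positive links, $T(3,3)$ has $\nabla=3z^2+z^4$ and attains both $M(6,2)$ and $M(6,4)$.
\end{exa}

\begin{exa}
The hypothesis $k\ge2$ of Theorem~\ref{thm:equality} is needed. For even $n\ge4$, reversing one component of $T(2,n)$ gives another link with $|\nabla_1|=n/2=M(n,1)$.
\end{exa}

\begin{rmk}
We have not classified the extremal links when $n-k$ is even. Nor have we found the maximum, in this parity, among links of crossing number exactly $n$. The inequality $\nabla_2\ge-n(n-2)/8$ improves the lower bound of \cite{PV}, but we do not claim that it is optimal.
\end{rmk}

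\appendix

\section{Simple rays of a maximal isotropic subspace}\label{sec:appendix}

We prove Proposition~\ref{prop:rays}. The two lemmas below adapt classical facts about skew-symmetric games: the parity of supports observed by Kaplansky \cite{Kap}, and the existence theorem of Tucker \cite{Tuc}. We then compare two opposite partitions of the subsets of $E$ into intervals. A similar comparison underlies McMullen's proof of the upper bound theorem for polytopes \cite{McM}; see also Welzl \cite{Wel}.

\begin{dfn}
Let $p\in\{0,1\}$. A maximal isotropic subspace $V$ is \emph{generic of parity $p$} if $V\cap C_S$ is a line when $|S|\equiv p\pmod 2$, and is zero otherwise.
\end{dfn}

\begin{rmk}\label{rmk:generic}
Suppose that $V$ is generic, and let $(x,y)$ be a non-zero vector of $V\cap C_S$. Then $x_i\ne0$ for $i\in S$ and $y_i\ne0$ for $i\notin S$. Otherwise $(x,y)$ would also belong to $C_{S'}$ for a set $S'$ which differs from $S$ by one element.
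\end{rmk}

\begin{lem}\label{lem:generic}
It is enough to prove Proposition~\ref{prop:rays} for generic subspaces.
\end{lem}

\begin{proof}
We have $4\,x\cdot y=|x+y|^2-|x-y|^2$. So the maximal isotropic subspaces are the graphs
\[
V_O=\{(x,y)\mid x-y=O(x+y)\},\qquad O\in \mathrm O(n).
\]
The subspace $C_S$ corresponds to the diagonal matrix $J_S$ with entries $1$ on $S$ and $-1$ elsewhere. Thus $d_S:=\dim(V_O\cap C_S)$ is the multiplicity of the eigenvalue $1$ of $J_SO$, and
\[
\det(J_SO)=(-1)^{n-d_S}.
\]
It follows that there is $p\in\{0,1\}$, depending only on $\det O$, such that $d_S$ is odd exactly when $|S|\equiv p$.

Let $|S|\not\equiv p$. Then $\det(-J_S)=\det O$, so $-J_S$ lies in the connected component of $O$ in $\mathrm O(n)$. Hence the analytic function $O'\mapsto\det(O'-J_S)$ is not identically zero on this component. We can therefore find $O'$ arbitrarily close to $O$ such that $V_{O'}\cap C_S=0$ for all $S$ with $|S|\not\equiv p$.

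If $|S|\equiv p$ and $S'$ differs from $S$ by one element, then $C_S\cap C_{S'}$ is a hyperplane of $C_S$ which meets $V_{O'}$ trivially. So $V_{O'}\cap C_S$ has odd dimension at most $1$. This shows that $V_{O'}$ is generic.

Finally, suppose that $V_O\cap C_S$ is a line. Then $|S|\equiv p$, and the line $V_{O'}\cap C_S$ tends to it as $O'$ tends to $O$. The sign conditions defining a simple ray are open. Hence, for $O'$ close to $O$, the simple rays of $V_O$ deform to distinct simple rays of $V_{O'}$ with the same supports.
\end{proof}

From now on, $V$ is generic of parity $p$. For a simple ray $r=\RR_{>0}(x,y)$, we set
\[
N(r):=\{i\mid y_i<0\}\qquad\text{and}\qquad P(r):=\{i\mid y_i>0\}.
\]
The set $E$ is the disjoint union of $S(r)$, $N(r)$ and $P(r)$.

\begin{lem}\label{lem:partition}
For every non-empty subset $U$ of $E$, there is exactly one simple ray $r$ such that
\[
S(r)\subseteq U\subseteq S(r)\cup N(r).
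\]
For $U=\emptyset$, the number of such rays is $1+(-1)^p$.
\end{lem}

\begin{proof}
The case $U=\emptyset$ follows from the definition of genericity and Remark~\ref{rmk:generic}. Let $U\neq\emptyset$.

\emph{Existence.} We first find a non-zero $(x,y)\in V$ such that
\begin{equation}\label{eq:cone}
x_i=0\ \text{ for }i\notin U,\qquad x_i\ge0\ \text{ and }\ y_i\le0\ \text{ for }i\in U.
\end{equation}
The vectors of $V$ satisfying the first condition form a subspace of dimension at least $|U|$. Project it to $\RR^U\times\RR^U$. If the projection is not injective, any non-zero vector of its kernel satisfies \eqref{eq:cone}.

Otherwise the image $V_U$ is maximal isotropic, and so it is equal to its own orthogonal. Suppose that it meets the cone $\{x\ge0,\ y\le0\}$ only at $0$. By separation, some linear form $\xi\cdot x-\eta\cdot y$ vanishes on $V_U$, where all entries of $\xi$ and $\eta$ are positive. Then $(-\eta,\xi)$ is orthogonal to $V_U$, hence belongs to $V_U$. This is impossible, since $\eta\cdot\xi\ne0$.

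Let $(x,y)\neq0$ satisfy \eqref{eq:cone}, and let $S$ be the support of $x$. Since $x\cdot y=0$, the vector lies in $C_S$. By Remark~\ref{rmk:generic}, it spans a simple ray with the required property.

\emph{Uniqueness.} Let $(x,y)$ and $(x',y')$ span two such rays, with supports $S$ and $S'$. Isotropy gives $x\cdot y'+x'\cdot y=0$. Both terms are non-positive, so both vanish. As $y'$ is negative on $U\setminus S'$, we get $S\subseteq S'$. By symmetry $S=S'$, so the two rays lie on the same line. They cannot be opposite, because for $i\in U$ one of the inequalities $x_i\ge0$ and $y_i\le0$ is strict.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rays}]
By Lemma~\ref{lem:generic}, we may assume that $V$ is generic of parity $p$. Sum $u^{|U|}$ over the pairs $(U,r)$ of Lemma~\ref{lem:partition}. This gives
\[
\sum_r u^{|S(r)|}(1+u)^{|N(r)|}=(1+u)^n+(-1)^p .
\]
Put $u=q^2-1=qz$ and divide by $q^n$:
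\[
\sum_r z^{|S(r)|}\,q^{|N(r)|-|P(r)|}=q^n+(-1)^pq^{-n}.
\]

The map $(x,y)\mapsto(x,-y)$ preserves every $C_S$. It sends $V$ to a generic subspace of the same parity, and it sends simple rays to simple rays. It preserves supports and exchanges $N(r)$ and $P(r)$. So the last identity also holds with $N(r)$ and $P(r)$ exchanged. With $d(r):=\big||N(r)|-|P(r)|\big|$, the sum of the two identities is
\[
\sum_r z^{|S(r)|}\big(q^{d(r)}+q^{-d(r)}\big)=2\big(q^n+(-1)^pq^{-n}\big).
\]

Every $d(r)$ has the parity of $n-p$. By \eqref{eq:binet}, we obtain
\[
\sum_r z^{|S(r)|}\,\tfrac12\Lambda_{d(r)}=\Lambda_n\quad\text{if $n-p$ is even},\qquad
\sum_r z^{|S(r)|}\,\Phi_{d(r)}=2\Phi_n\quad\text{if $n-p$ is odd}.
\]
The polynomials $\frac12\Lambda_d$ for even $d$, and $\Phi_d$ for odd $d$, have constant term $1$ and non-negative coefficients. Hence $\sum_r z^{|S(r)|}\ll\Lambda_n$ in the first case, and $\sum_r z^{|S(r)|}\ll2\Phi_n$ in the second.
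\end{proof}

\end{document}
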